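\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\dive}{div}
\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathcal M}
\newcommand{\z}{\mathbf z}

\title{On the Existence of Solutions to the $1$--Laplacian Equation\\
of Rician Denoising: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Total Variation denoising of magnitude Magnetic Resonance Images gives rise to
a non--smooth, non--convex energy whose formal Euler--Lagrange equation is a
Neumann problem for the $1$--Laplacian. Mart\'in, Schiavi and Segura de Le\'on
showed, through a $p$--Laplacian approximation, that for each non--negative
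datum in $L^2$ this problem has a non--negative solution which minimizes the
energy globally. A short proof of their theorem is given here. We minimize the
energy directly and extend the first variation of its fidelity term, by the
Hahn--Banach theorem, to the space of all finite vector measures. On absolutely
continuous measures the extension is the required vector field $\z$; on
multiples of $Du$ it is the pairing $(\z,Du)$. The identity $(\z,Du)=|Du|$ then
takes two lines. No approximating problem, Green's formula for $BV$ functions or
description of the subdifferential of the Total Variation is invoked.

\medskip\noindent
\textbf{Keywords} $1$--Laplacian $\cdot$ Total Variation $\cdot$ Rician
denoising $\cdot$ Global minimizer $\cdot$ Hahn--Banach theorem
\end{abstract}

\section{Introduction}

Many image restoration models ask for the minimizer of an energy made of a
regularizer and a term describing the noise. Since the work of \citet{ROF}, the
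Total Variation (TV) has been a standard regularizer, because it admits images
with sharp edges. In magnitude Magnetic Resonance Imaging the noise is Rician,
and the corresponding term contains a modified Bessel function and need not be
convex. The resulting model was introduced independently by \citet{MGS} and by
\citet{GTV1}. Minimizers were obtained by the direct method in \citet{GTV2},
for bounded data which stay away from zero.

The associated equation involves the $1$--Laplacian $\dive(Du/|Du|)$. Following
\citet{ABCM}, the quotient $Du/|Du|$ is understood as a bounded vector field
$\z$ satisfying $(\z,Du)=|Du|$, where the pairing is that of \citet{Anz}.
\citet{MSS} proved that, for any non--negative datum in $L^2$, the Rician
equation has a solution of this kind which is also a global minimizer. They
solve $p$--Laplacian problems, derive estimates independent of $p$, and let
$p\to1$ in the solutions and in their fluxes. They then identify the limit by
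means of Anzellotti's theory, and recover minimality by approximating the
competitors in three stages.

A shorter route can be assembled from the literature: minimize first, and then
quote the characterization of the subdifferential of TV
\citep[Proposition 1.10]{ACM}. This is how \citet{KS} approach Dirichlet
problems. That characterization, however, contains the main difficulty. The
proofs of it that we know (see also \citealp{BH}) construct $\z$ by duality or
by approximation. Since $\z$ is defined only up to Lebesgue null sets, while
$Du$ may be singular, a second stage is needed to relate the two. It rests on
smooth approximation in $BV$, on Anzellotti's inequality
$|(\z,Dw)|\le\|\z\|_\infty|Dw|$ and on his Green's formula for $BV$ functions.

In this paper we remove that second stage. Writing a functional bounded by
$\|\nabla v\|_1$ as the divergence of a bounded field is a classical duality
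argument (see, for instance, \citealp{Meyer,BB}). We carry out this argument in
the space of measures instead of $L^1$; in abstract terms, this is the chain
rule of convex analysis \citep[Chapter I]{ET} for the composition of a norm
with $D$. The outcome is a functional $L$ which can be applied to $Du$ itself.
Our contribution is to observe that the product rule gives
\[
\langle(\z,Du),\varphi\rangle=L(\varphi\,Du),
\]
so that $(\z,Du)=|Du|$ follows from the mere fact that $L$ attains its norm at
$Du$. We do not know of an earlier use of this shortcut. The remaining steps,
namely the direct method and the first variation, are standard and are written
out in full.

Section 2 states the theorem and produces a minimizer. Section 3 shows that
every minimizer solves the equation, which completes the proof. Section 4 is a
complement: it recovers the qualitative properties which accompany the theorem
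in \citet{MSS}.

\section{Preliminaries}

\subsection{The model problem and the main result}

Throughout, $\Omega\subset\R^N$ ($N\ge2$) is a bounded domain with Lipschitz
boundary and outer unit normal $n$. We fix $\lambda>0$, $\sigma^2>0$ and a
non--negative $f\in L^2(\Omega)$, and we write $a=\lambda/\sigma^2$. Let $I_0$
and $I_1=I_0'$ be the modified Bessel functions of the first kind, and put
$r=I_1/I_0$. The Rician term and its derivative with respect to $t$ are
\[
h(x,t)=\frac a2\,t^2-\lambda\log I_0\Big(\frac{tf(x)}{\sigma^2}\Big),
\qquad
h'(x,t)=a\,t-a\,r\Big(\frac{tf(x)}{\sigma^2}\Big)f(x).
\]
We study the Neumann problem
\begin{equation}\label{P}
\left\{
\begin{aligned}
-\dive\Big(\frac{Du}{|Du|}\Big)+h'(x,u)&=0&&\text{in }\Omega,\\
\frac{Du}{|Du|}\cdot n&=0&&\text{on }\partial\Omega,
\end{aligned}
\right.
\end{equation}
together with the energy
\begin{equation}\label{E}
E_1(v)=\int_\Omega|Dv|+\int_\Omega h(x,v)\,dx,
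\qquad v\in X:=BV(\Omega)\cap L^2(\Omega).
\end{equation}

\begin{theorem}[{\citealp[Theorem 1]{MSS}}]\label{main}
For all $\lambda>0$, $\sigma^2>0$ and $0\le f\in L^2(\Omega)$, some
non--negative $u\in X$ both minimizes $E_1$ over $X$ and solves \eqref{P} in
the sense of Subsection~\ref{def}.
\end{theorem}

We denote by $\M$ the space of finite $\R^N$--valued Radon measures on
$\Omega$, normed by $\|\mu\|=|\mu|(\Omega)$; thus $\|Dv\|=\int_\Omega|Dv|$. Two
textbook facts about $BV$ will be used \citep[Chapter 3]{AFP}:
\begin{itemize}
\item[(A)] A bounded sequence in $BV(\Omega)$ has a subsequence $(u_k)$ which
converges in $L^1(\Omega)$ and a.e.\ to some $u\in BV(\Omega)$, and
$\|Du\|\le\liminf_k\|Du_k\|$.
\item[(B)] If $v\in BV(\Omega)$ and $T:\R\to\R$ is $1$--Lipschitz, then
$T(v)\in BV(\Omega)$ and $\|D(T(v))\|\le\|Dv\|$.
\end{itemize}
Neither of them is needed in Section 3.

\subsection{Growth of the Rician term}

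\begin{lemma}\label{growth}
For a.e.\ $x\in\Omega$, the function $h(x,\cdot)$ is smooth and even, and for
all $t\in\R$
\begin{equation}\label{bounds}
\frac a4\,t^2-af(x)^2\le h(x,t)\le\frac a2\,t^2,
\qquad |h'(x,t)|\le a\big(|t|+f(x)\big).
\end{equation}
\end{lemma}

\begin{proof}
The classical formula $I_0(s)=\frac1\pi\int_0^\pi\cosh(s\cos\theta)\,d\theta$
shows that $I_0$ is smooth and even, that $I_0\ge I_0(0)=1$ and, as
$|\sinh|\le\cosh$, that $|I_0'|\le I_0$. Hence $|r|\le1$ and
$0\le\log I_0(s)\le|s|$. These bounds and $f|t|\le t^2/4+f^2$ give
\eqref{bounds}.
\end{proof}

\subsection{Coercivity and existence of a minimizer}

\begin{proposition}\label{exist}
The functional $E_1$ attains its minimum over $X$ at a non--negative function.
\end{proposition}

\begin{proof}
By \eqref{bounds}, $E_1$ is finite on $X$ and
\[
E_1(v)\ge\|Dv\|+\frac a4\|v\|_2^2-a\|f\|_2^2 .
\]
So the infimum is finite, and a minimizing sequence is bounded in $L^2(\Omega)$
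and in $BV(\Omega)$. Take $(u_k)$ and $u$ as in (A). Fatou's Lemma, applied to
the non--negative functions $u_k^2$ and $h(x,u_k)+af^2$, yields
$u\in L^2(\Omega)$ and
$\int_\Omega h(x,u)\,dx\le\liminf_k\int_\Omega h(x,u_k)\,dx$. Together with
(A), this shows that $u$ is a minimizer. By (B) and the evenness of
$h(x,\cdot)$, so is $|u|$.
\end{proof}

\section{Solving the model problem}

\subsection{Definition of solution}\label{def}

Let $\z\in L^\infty(\Omega;\R^N)$ satisfy $\dive\z\in L^2(\Omega)$, and let
$u\in X$. We recall two definitions from \citet{Anz}. The pairing $(\z,Du)$ is
the distribution
\begin{equation}\label{pair}
\langle(\z,Du),\varphi\rangle
=-\int_\Omega u\varphi\dive\z\,dx-\int_\Omega u\,\z\cdot\nabla\varphi\,dx,
\qquad\varphi\in C_c^\infty(\Omega).
\end{equation}
The weak normal trace $[\z,n]$ is the element of $L^\infty(\partial\Omega)$
determined by
\begin{equation}\label{trace}
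\int_{\partial\Omega}[\z,n]\,v\,d\mathcal H^{N-1}
=\int_\Omega v\dive\z\,dx+\int_\Omega\z\cdot\nabla v\,dx,
\qquad v\in C_c^\infty(\R^N).
\end{equation}

As in \citet[Subsection 3.1]{MSS}, a function $u\in X$ is a \emph{solution} of
\eqref{P} when $h'(x,u)\in L^2(\Omega)$ and some
$\z\in L^\infty(\Omega;\R^N)$ with $\|\z\|_\infty\le1$ satisfies
\begin{enumerate}
\item $\dive\z=h'(x,u)$ in $\mathcal D'(\Omega)$;
\item $(\z,Du)=|Du|$ as measures on $\Omega$;
\item $[\z,n]=0$ $\mathcal H^{N-1}$--a.e.\ on $\partial\Omega$.
\end{enumerate}

In view of Proposition~\ref{exist}, Theorem~\ref{main} follows once we show
that \emph{every} minimizer of $E_1$ is a solution. For the rest of this
section, $u\in X$ is any minimizer.

\subsection{Construction of the vector field}\label{constr}

By \eqref{bounds} we have $h'(x,u)\in L^2(\Omega)$, so we may set
\[
\ell(v)=-\int_\Omega h'(x,u)\,v\,dx,\qquad v\in X.
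\]
For $v\in X$ and $0<t<1$, the inequality $E_1(u)\le E_1(u+tv)$ reads
\[
-\int_\Omega\frac{h(x,u+tv)-h(x,u)}t\,dx\le\frac{\|Du+tDv\|-\|Du\|}t .
\]
The integrand is dominated by $a(|u|+|v|+f)|v|\in L^1(\Omega)$, so the left
hand side tends to $\ell(v)$ as $t\to0$. The right hand side is at most
$\|Dv\|$, and it equals $-\|Du\|$ when $v=-u$. Since $\ell$ is linear, we get
\begin{equation}\label{var}
|\ell(v)|\le\|Dv\|\quad\text{for all }v\in X,\qquad \ell(u)=\|Du\|.
\end{equation}

By the first of these relations, $Dv\mapsto\ell(v)$ is a well defined linear
functional of norm at most one on the subspace $\{Dv:v\in X\}$ of $\M$. The
Hahn--Banach theorem extends it to a linear functional $L:\M\to\R$ with
\begin{equation}\label{L}
|L(\mu)|\le\|\mu\|\quad(\mu\in\M),\qquad L(Dv)=\ell(v)\quad(v\in X).
\end{equation}
The map $\psi\mapsto\psi\,dx$ embeds $L^1(\Omega;\R^N)$ isometrically in $\M$.
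As the dual of $L^1$ is $L^\infty$, there is $\z\in L^\infty(\Omega;\R^N)$ with
$\|\z\|_\infty\le1$ and
\begin{equation}\label{z}
L(\psi\,dx)=\int_\Omega\z\cdot\psi\,dx,\qquad\psi\in L^1(\Omega;\R^N).
\end{equation}

\subsection{Checking that the minimizer is a solution}\label{check}

\emph{Conditions 1 and 3.} If $v$ is the restriction to $\Omega$ of a function
in $C_c^\infty(\R^N)$, then $v\in X$ and $Dv=\nabla v\,dx$. Hence \eqref{L} and
\eqref{z} give
\[
\int_\Omega h'(x,u)\,v\,dx+\int_\Omega\z\cdot\nabla v\,dx=0 .
\]
For $v\in C_c^\infty(\Omega)$ this is condition 1. For general $v$ it then says
that the right hand side of \eqref{trace} vanishes, which is condition 3.

\medskip\noindent
\emph{Condition 2.} Let $\varphi\in C_c^\infty(\Omega)$ with $|\varphi|\le1$.
The product rule for distributions gives
$D(\varphi u)=\varphi\,Du+u\nabla\varphi\,dx$; in particular $\varphi u\in X$.
By \eqref{pair}, condition 1, \eqref{L} and \eqref{z},
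\begin{equation}\label{key}
\langle(\z,Du),\varphi\rangle
=L\big(D(\varphi u)\big)-L(u\nabla\varphi\,dx)=L(\varphi\,Du).
\end{equation}
Moreover, $L(Du)=\|Du\|$ by \eqref{var}, and $1\pm\varphi\ge0$. Therefore
\[
\|Du\|\pm L(\varphi\,Du)=L\big((1\pm\varphi)Du\big)
\le\big\|(1\pm\varphi)Du\big\|=\|Du\|\pm\int_\Omega\varphi\,|Du| .
\]
The two signs together force $L(\varphi\,Du)=\int_\Omega\varphi\,|Du|$. By
\eqref{key} and homogeneity in $\varphi$, the distribution $(\z,Du)$ is the
measure $|Du|$. This is condition 2, and Theorem~\ref{main} is proved.\qed

\section{Remarks and properties of the minimizers}

\subsection{The subdifferential of the Total Variation}

Suppose that $g\in L^2(\Omega)$ is a subgradient of TV at $u\in X$, that is,
$\|Dw\|\ge\|Du\|+\int_\Omega g\,(w-u)\,dx$ for all $w\in X$. The choices
$w=u\pm v$ and $w=0$ show that $\ell(v)=\int_\Omega gv\,dx$ satisfies
\eqref{var}. From that point on, Section 3 applies with $-g$ in place of
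$h'(x,u)$. It gives a field with $\|\z\|_\infty\le1$, $g=-\dive\z$,
$(\z,Du)=|Du|$ and $[\z,n]=0$. The argument thus also proves the harder
inclusion in the characterization mentioned in the Introduction.

\subsection{Bounded, trivial and non trivial solutions}

\citet{MSS} complement their theorem with the three properties below, and they
derive the first one from the $p$--Laplacian problems. All three can be read
off the energy, so they are not lost when the approximation is dropped.
Comparison with truncations, which we use, also appears in Section 4 of their
paper.

\begin{proposition}
Let $u\ge0$ minimize $E_1$ over $X$.
\begin{enumerate}
\item If $f\in L^\infty(\Omega)$, then $u\le\|f\|_\infty$ a.e.
\item If $f\le\sqrt{2\sigma^2}$ a.e., then $u=0$ a.e.
\item If $f\ge m>\sqrt{2\sigma^2}$ a.e.\ for a constant $m$, then $u\ge\gamma$
a.e.\ for some constant $\gamma>0$, and $E_1(u)<0$.
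\end{enumerate}
\end{proposition}

\begin{proof}
1. For $t>\|f\|_\infty$ we have $h'(x,t)\ge a(t-f(x))>0$. If
$\{u>\|f\|_\infty\}$ had positive measure, then by (B) the function
$\min\{u,\|f\|_\infty\}$ would have strictly smaller energy than $u$.

2. For $s\ne0$ we have $I_0(s)=\sum_{k\ge0}(s^2/4)^k/(k!)^2<e^{s^2/4}$. Hence,
if $t\ne0$ and $f(x)>0$,
\[
h(x,t)>\frac a2\,t^2\Big(1-\frac{f(x)^2}{2\sigma^2}\Big)\ge0 .
\]
If $t\neq0$ and $f(x)=0$, then $h(x,t)=at^2/2>0$ as well. So
$E_1(u)\le E_1(0)=0$ forces $u=0$.

3. The function $I_0(s)=\frac1\pi\int_0^\pi e^{s\cos\theta}\,d\theta$ is
log--convex by H\"older's inequality, so $r$ is non--decreasing. The power
series gives $r(s)=s/2+o(s)$ as $s\to0$. Consequently, for $t>0$,
\[
h'(x,t)\le a\,t-a\,r\Big(\frac{tm}{\sigma^2}\Big)m
=a\,t\Big(1-\frac{m^2}{2\sigma^2}+o(1)\Big)\qquad(t\to0^+),
\]
where the bound does not depend on $x$. Thus there is $\gamma>0$ such that
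$h(x,\cdot)$ is strictly decreasing on $[0,\gamma]$ for a.e.\ $x$. Comparing
$u$ with $\max\{u,\gamma\}$ as in part 1, we get $u\ge\gamma$ a.e. Finally,
$E_1(u)\le E_1(\gamma)=\int_\Omega h(x,\gamma)\,dx<0$.
\end{proof}

\section{Conclusions}

The existence theorem for the TV Rician model follows from the direct method
and one Hahn--Banach extension. Of the Bessel functions it uses only that
$\log I_0$ is smooth, even and $1$--Lipschitz, with minimum value zero at the
origin. Extending to all finite vector measures takes no more work than
extending to $L^1$, and it delivers the equation, the boundary condition and
the identity $(\z,Du)=|Du|$ at once, for every global minimizer. The question
of uniqueness of positive solutions, raised by \citet{MSS}, is not addressed by
this argument.

\end{document}
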